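\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs,thmtools,thm-restate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mypar}[1]{\medskip\noindent\textbf{#1.}}
\newcommand{\SRep}{\mathit{SRep}}
\newcommand{\PRep}{\mathit{PRep}}
\newcommand{\GRep}{\mathit{GRep}}
\newcommand{\CRep}{\mathit{CRep}}
\newcommand{\XRep}{\mathit{XRep}}
\newcommand{\mm}{\operatorname{mm}}
\newcommand{\mc}{\operatorname{mc}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Stwo}{\Sigma_{\mathrm{two}}}
\newcommand{\Snest}{\Sigma_{\mathrm{nest}}}
\newcommand{\fin}{\mathit{in}}
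\newcommand{\fout}{\mathit{out}}

\title{Counting and Sampling Repairs of Inconsistent Prioritized Databases:\\
Approximation Dichotomies and the Hardness of Maximal Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how well the number of repairs of an inconsistent database can be approximated when the constraints are functional dependencies (FDs). Efficient algorithms are known for sets of FDs whose left-hand sides form a chain. The classification of the other sets has been held up by an open problem about graphs: can the maximal matchings of a bipartite graph be counted approximately in polynomial time? Our main result is that they cannot, unless NP${}={}$RP. For some constant $c>1$, it is NP-hard to approximate their number within a factor $c^n$, where $n$ is the number of edges, even when the degree is bounded. This completes the classification of the FD sets and conjunctive queries for which counting the repairs that satisfy the query admits a fully polynomial randomized approximation scheme. It also rules out approximate sampling of repairs, and approximation of the associated Shapley values, for every FD set without a chain. Viewing repairs as stable extensions of an argumentation framework, we also give approximation dichotomies for the Pareto-, globally- and completion-optimal repairs of prioritized databases.
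\end{abstract}

\section{Introduction}

Consistent query answering draws conclusions from a database that violates its constraints by considering its \emph{repairs}, the maximal consistent subsets of the data \citep{ABC99}. In its original form it asks whether a query holds in every repair. A more informative answer is the number of repairs in which the query holds \citep{MW13}. The total number of repairs also serves to measure how inconsistent the data is, and how much ambiguity remains once preferences between facts are taken into account \citep{LK17}.

For functional dependencies (FDs), the complexity of counting repairs exactly is known. The problem is solvable in polynomial time if the left-hand sides of the FDs form a chain, up to equivalence, and is \#P-complete otherwise \citep{LK17}. It is then natural to ask for a fully polynomial randomized approximation scheme (FPRAS). \citet{CLPS22} posed the problem of determining the FD sets and conjunctive queries for which the repairs that satisfy the query can be counted by an FPRAS. They gave an FPRAS for all chains and excluded one for a particular FD set. They also pointed out the obstacle to a full answer. Under the two keys $A\to B$ and $B\to A$, a database is a bipartite graph and its repairs are the \emph{maximal matchings}. The approximability of their number was a long-standing open problem \citep{JR18,LK22}.

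One might expect an algorithm here. There is an FPRAS for counting all matchings \citep{JS89}, and there is one for perfect matchings, both in bipartite graphs \citep{JSV04} and, by a recent result, in general graphs \citep{OAI26,LM26}. Moreover, the conflict graphs produced by two keys are line graphs, which cannot express a binary choice in the usual way, by two large groups of mutually conflicting facts.

The correspondence of \citet{BB20} between repairs and abstract argumentation, which we use for prioritized databases, describes a (Pareto-optimal) repair as a \emph{stable extension}: a set of facts that is consistent and \emph{attacks} every fact it omits. Under two keys, the consistent sets are the matchings, which are easy to count approximately. The hardness lies in the second requirement, which here is just maximality. In a complete bipartite graph, all omitted edges are attacked precisely when one of the two sides is entirely covered. This is again a binary choice, now enforced by stability, and we show how to make it control the number of repairs.

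Our first contribution is the resolution of the problem on maximal matchings. Their number is NP-hard to approximate within an exponential factor, even in bipartite graphs of bounded degree (Theorem~\ref{thm:main}). The proof is a reduction from maximum cut with explicit gadgets of constant size.

Our second contribution is the classification sought by Calautti et al. Assuming NP${}\neq{}$RP, the repairs satisfying a query can be counted by an FPRAS if and only if the FDs form a chain or the query is false in every consistent database (Theorem~\ref{thm:queries}). Self-joins are allowed. For every FD set without a chain, we also show that repairs cannot be sampled almost uniformly, and we settle the approximability of Shapley values for the number-of-repairs measure, left open by \citet{LK22}.

Our third contribution concerns databases with a priority relation between conflicting facts. For each of the three standard kinds of optimal repair, we show that counting is either solvable exactly in polynomial time or NP-hard to approximate within an exponential factor, and we locate the boundary (Theorem~\ref{thm:optimal}).

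The appendix contains the complete proofs.

\section{Preliminaries}

\mypar{Databases and FDs}
A \emph{schema} is a finite set of relation names, each with a finite set of attributes. A \emph{database} $D$ is a finite set of facts over the schema. An FD $X\to Y$ on a relation $R$ requires that any two $R$-facts which agree on the attributes in $X$ also agree on those in $Y$. Given a set $\Sigma$ of FDs, two facts \emph{conflict} if together they violate an FD of $\Sigma$. The \emph{conflict graph} of $D$ joins the pairs of conflicting facts, and a set of facts is \emph{consistent} if it contains no such pair. Two FD sets are \emph{equivalent} if they have the same consistent databases.

A set $Z$ of attributes of $R$ is \emph{closed} if $X\subseteq Z$ implies $Y\subseteq Z$ for every FD $X\to Y$ on $R$. We write $Z^+$ for the least closed superset of $Z$. Two $R$-facts conflict exactly when the set of attributes on which they agree is not closed.

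We call $\Sigma$ a \emph{chain} if it is equivalent to a set in which, for each relation, the left-hand sides are linearly ordered by inclusion. We call it \emph{simple} if it is equivalent to a set with at most one FD per relation. Two FD sets will play a special role:
\[
\Stwo=\{A\to B,\ B\to A\}\text{ on }R(A,B),\qquad
\Snest=\{\emptyset\to A,\ AB\to C\}\text{ on }R(A,B,C).
\]

\mypar{Queries}
By a \emph{query} we mean a Boolean conjunctive query, possibly with constants and self-joins. It is \emph{$\Sigma$-satisfiable} if it holds in some consistent database.

\mypar{Graphs}
A \emph{matching} is a set of pairwise disjoint edges. A vertex is \emph{covered} if it lies on one of these edges, and \emph{exposed} otherwise. A matching is \emph{maximal} if no edge joins two exposed vertices. We write $\mm(G)$ and $\ind(G)$ for the numbers of maximal matchings and of independent sets of $G$. For $H=(V,E)$ and $S\subseteq V$, let $\cut(S)$ be the number of edges with exactly one end in $S$, and let $\mc(H)=\max_S\cut(S)$.

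\section{Repairs as Stable Extensions}\label{sec:stable}

We fix a set $\Sigma$ of FDs and recall the notions of repair of \citet{SCM12}.

\begin{definition}[Repair, priority relation]
A \emph{repair} of $D$ is a maximal consistent subset of $D$, and $\SRep(D)$ is the set of repairs. A \emph{priority relation} is an acyclic relation $\succ$ on $D$ that relates only conflicting facts. It is \emph{transitive} if $\alpha_1\succ\alpha_n$ whenever $\alpha_1\succ\dots\succ\alpha_n$ and $\alpha_1$ conflicts with $\alpha_n$. It is \emph{score-structured} if facts are given integer scores and, for conflicting facts, $\alpha\succ\beta$ holds exactly when $\alpha$ has the larger score.
\end{definition}

\begin{definition}[Optimal repairs]
Let $B$ be a repair of $D$. A consistent set $B'\subseteq D$ with $B'\ne B$ is
\begin{itemize}
\item a \emph{Pareto improvement} of $B$ if some fact of $B'\setminus B$ is preferred to all facts of $B\setminus B'$;
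\item a \emph{global improvement} of $B$ if each fact of $B\setminus B'$ has a fact of $B'\setminus B$ preferred to it.
\end{itemize}
The repair $B$ is \emph{Pareto-optimal} (resp.\ \emph{globally-optimal}) if it has no Pareto (resp.\ global) improvement. It is \emph{completion-optimal} if it can be obtained greedily: list $D$ so that $\alpha$ precedes $\beta$ whenever $\alpha\succ\beta$, and keep each fact that conflicts with no fact kept before. The three sets of optimal repairs are denoted by $\PRep(D,\succ)$, $\GRep(D,\succ)$ and $\CRep(D,\succ)$.
\end{definition}

The greedy description of completion-optimal repairs is equivalent to the original definition, and $\CRep\subseteq\GRep\subseteq\PRep\subseteq\SRep$ \citep{SCM12}. The first three sets coincide for score-structured priorities \citep{LK17}. All four coincide when $\succ$ is empty.

Say that $\alpha$ \emph{attacks} $\beta$ if the two facts conflict and $\beta\not\succ\alpha$. This makes $D$ an argumentation framework in the sense of \citet{Dung95}. A \emph{stable extension} is a consistent set $B\subseteq D$ such that each fact of $D\setminus B$ is attacked by a fact of $B$.

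\begin{restatable}[\citealp{BB20}]{theorem}{ThmStable}\label{thm:stable}
The Pareto-optimal repairs of $(D,\succ)$ are exactly its stable extensions.
\end{restatable}

For an empty priority relation, this is the classical description of repairs as maximal independent sets of the conflict graph.

\begin{example}
Under $\Stwo$, a fact $R(a,b)$ is an edge between a left vertex $a$ and a right vertex $b$, and two facts conflict when they share a vertex. Repairs are thus maximal matchings. The database $\{R(a,1),R(a,2),R(b,1)\}$ has the repairs $\{R(a,1)\}$ and $\{R(a,2),R(b,1)\}$. If $R(a,1)$ is preferred to both other facts, then nothing attacks it, and only the first repair is optimal.
\end{example}

\section{Complexity Analysis}\label{sec:complexity}

We begin with an overview of all the results, and then treat databases without priorities.

\subsection{Overview}

\mypar{Problems}
The schema, the FD set $\Sigma$ and the query $q$ are fixed. Given $D$, the problem $\#\SRep(\Sigma)$ asks for the number of repairs, and $\#\SRep(\Sigma,q)$ asks for the number of repairs that satisfy $q$. For $X\in\{P,G,C\}$, the problem $\#\XRep(\Sigma)$ asks for $|\XRep(D,\succ)|$, given $D$ and $\succ$. The \emph{size} $n$ of an instance is its number of facts or, for a graph, its number of edges.

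\mypar{Approximation}
FP is the class of functions computable in polynomial time. An FPRAS computes a function within a factor $1+\varepsilon$, with probability at least $3/4$, in time polynomial in the input length and $1/\varepsilon$. Our lower bounds exclude much coarser estimates.

\begin{definition}
A function $F$ is \emph{exponentially inapproximable} if there is a constant $c>1$ such that the following task is NP-hard under polynomial-time Turing reductions: given an instance $I$ of size $n$, output a rational number between $c^{-n}F(I)$ and $c^nF(I)$.
\end{definition}

Such a function has no FPRAS unless NP${}\subseteq{}$BPP, that is, unless NP${}={}$RP. Since the number of repairs lies between $1$ and $2^n$, a factor $c^n$ is the best possible lower bound, up to the value of $c$.

\mypar{Results}
Table~\ref{tab:results} gives the classification. The new content is in the lower bounds. All of them rest on the following hardness result for maximum cut.

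\begin{table}[t]
\centering
\begin{tabular}{lccc}
\toprule
& simple & chain, not simple & not a chain\\
\midrule
repairs & FP$^a$ & FP$^a$ & hard\\
repairs satisfying a $\Sigma$-satisfiable query & FPRAS$^b$ & FPRAS$^b$ & hard\\
Shapley value of a fact & FP$^c$ & FP$^c$ & hard\\
optimal repairs, score-structured $\succ$ & FP & FP & hard\\
optimal repairs, transitive or arbitrary $\succ$ & FP & hard & hard\\
\bottomrule
\end{tabular}
\caption{Data complexity by type of FD set; `hard' means exponentially inapproximable. The last two rows apply to all three kinds of optimal repair. Marked entries are from $^a$\protect\citet{LK17}, $^b$\protect\citet{CLPS22} and $^c$\protect\citet{LK22}.}
\label{tab:results}
\end{table}

\begin{theorem}[\citealp{BK99}]\label{thm:maxcut}
There is a constant $\gamma>0$ such that, given a graph $H=(V,E)$ of maximum degree at most $3$ and an integer $k$, it is NP-hard to distinguish $\mc(H)\ge k$ from $\mc(H)\le k-\gamma|V|$.
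\end{theorem}

From now on, $H=(V,E)$ denotes such a graph, with $E\neq\emptyset$ and without loops or isolated vertices. Parallel edges would cause no difficulty. We use the theorem in the following form.

\begin{restatable}{lemma}{LemGap}\label{lem:gap}
Let $F$ be a function, and let $\kappa>0$ and $\theta>1$ be rational constants with $\theta^\gamma\ge 2^7$. Suppose that from $H$ one can compute in polynomial time an instance $I_H$ of size at most $\kappa|V|$ and a rational $\Lambda>0$ such that, whenever $|V|$ is large enough,
\[
4^{-|V|}\,\Lambda\,\theta^{\mc(H)}\ \le\ F(I_H)\ \le\ 8^{|V|}\,\Lambda\,\theta^{\mc(H)}.
\]
Then $F$ is exponentially inapproximable.
\end{restatable}

\subsection{Case of Two Keys}\label{sec:two}

The following is our main theorem.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
There is a constant $\Delta$ such that the number of maximal matchings in bipartite graphs of maximum degree at most $\Delta$ is exponentially inapproximable. In particular, $\#\SRep(\Stwo)$ is exponentially inapproximable.
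\end{restatable}

We present the construction and the three lemmas that analyse it.

\mypar{The gadget}
A \emph{tail} at a vertex $x$ is a path $x,x',x''$ on two new vertices $x'$ and $x''$. A maximal matching contains exactly one of the two edges of each tail. So a tail offers $x$ one extra way of being covered, without forcing $x$ to be covered. Let $K^*_{p,r}$ be the complete bipartite graph $K_{p,r}$ with a tail at each of its $p+r$ vertices.

Consider a matching of $K_{N+d,N}$ that leaves $m$ right vertices, and hence $m+d$ left vertices, uncovered. To extend it to a maximal matching of $K^*_{N+d,N}$ by tail edges, we must cover all remaining vertices of one side by their tails. Each remaining vertex of the other side then has two options. The two choices of side contribute $2^m$ and $2^{m+d}$ extensions, so the imbalance $d$ decides which side is favoured.

To sum over $m$, we adopt the convention $1/j!=0$ for negative integers $j$, and define
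\[
h_N(d)=\sum_{m=0}^{N}\binom{N}{m}\frac{2^m}{(m+d)!}\qquad(d\in\mathbb Z).
\]

\begin{restatable}{lemma}{LemGadget}\label{lem:gadget}
For all integers $N\ge1$ and $d\ge -N$,
\[
\frac12\ \le\ \frac{\mm(K^*_{N+d,N})}{(N+d)!\,(1+2^d)\,h_N(d)}\ \le\ 1 .
\]
\end{restatable}

The factor $1+2^d$ records the binary choice. The factor $h_N(d)$ is almost a geometric progression in $d$, and will cancel out in the reduction.

\begin{restatable}{lemma}{LemGeometric}\label{lem:geometric}
For each fixed integer $d$, we have $(2N)^{d/2}\,h_N(d)/h_N(0)\to1$ as $N\to\infty$.
\end{restatable}

\mypar{The reduction}
Fix a positive integer $t$ with $(9/8)^{\gamma t}\ge2^7$. By Lemma~\ref{lem:geometric}, we can then fix an integer $N\ge18t^2$ such that, with $\eta=(2N)^{-1/2}$,
\begin{equation}\label{eq:N}
\tfrac12\,h_N(0)\,\eta^{d}\ \le\ h_N(d)\ \le\ 2\,h_N(0)\,\eta^{d}\qquad\text{for all integers }|d|\le3t .
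\end{equation}
Neither $t$ nor $N$ depends on $H$.

\begin{definition}
The graph $G_H$ is built as follows.
\begin{itemize}
\item For each $v\in V$, take a set $L_v$ of $N+t\deg(v)$ vertices and a set $R_v$ of $N$ vertices. Join every vertex of $L_v$ to every vertex of $R_v$, and attach a tail to each vertex of $L_v\cup R_v$.
\item For each edge $e=\{u,v\}$ of $H$, take a set $Z_e$ of $2t$ vertices, called \emph{connectors}. Join each of them to every vertex of $L_u\cup L_v$.
\end{itemize}
\end{definition}

A connector matched into $L_v$ lowers the imbalance of the gadget of $v$ by one. If the gadgets at the ends of an edge choose opposite sides, then one of them gains from a low imbalance and the other from a high one, and the connectors can serve both. Cut edges are thereby rewarded, at a rate that can be computed exactly.

\begin{restatable}{lemma}{LemSandwich}\label{lem:sandwich}
Let $\theta=(9/8)^t$ and $\Lambda=4^{t|E|}\,h_N(0)^{|V|}\prod_{v\in V}|L_v|!$. Then
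\[
4^{-|V|}\,\Lambda\sum_{S\subseteq V}\theta^{\cut(S)}\ \le\ \mm(G_H)\ \le\ 4^{|V|}\,\Lambda\sum_{S\subseteq V}\theta^{\cut(S)} .
\]
\end{restatable}

Theorem~\ref{thm:main} follows by combining Lemmas~\ref{lem:gap} and~\ref{lem:sandwich}.

\subsection{Arbitrary Sets of FDs}

All the notions of repair depend only on the conflict graph and the priority relation. An \emph{embedding} of one FD set into another is a polynomial-time injective map on facts under which two facts conflict if and only if their images do. These are the fact-wise reductions of \citet{Kim12}, and they preserve both the size of a database and its numbers of repairs. Part~1 of the next lemma is due to \citet{LK17}. We include a proof because we need the form of the map to handle queries.

\begin{restatable}{lemma}{LemEmbed}\label{lem:embed}
Let $\Sigma$ be a set of FDs.
\begin{enumerate}
\item If $\Sigma$ is not a chain, then $\Stwo$ embeds into $\Sigma$. Given any fixed consistent database $D_0$, the embedding can be chosen so that no image belongs to $D_0$ or conflicts with a fact of $D_0$.
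\item If $\Sigma$ is not simple, then $\Stwo$ or $\Snest$ embeds into $\Sigma$.
\end{enumerate}
\end{restatable}

\citet{CLPS22} proved that $\#\SRep(\Sigma,q)$ has an FPRAS for every chain $\Sigma$ and every query $q$. We can now show that, apart from a trivial case, their algorithm covers everything that can be approximated.

\begin{restatable}{theorem}{ThmQueries}\label{thm:queries}
Let $\Sigma$ be a set of FDs that is not a chain. Then $\#\SRep(\Sigma)$ is exponentially inapproximable, and so is $\#\SRep(\Sigma,q)$ for every $\Sigma$-satisfiable query $q$. This holds even for databases in which each fact conflicts with at most $2\Delta-2$ others.
\end{restatable}

\begin{corollary}
Assume NP${}\ne{}$RP. For every FD set $\Sigma$ and query $q$, the problem $\#\SRep(\Sigma,q)$ has an FPRAS if and only if $\Sigma$ is a chain or $q$ is not $\Sigma$-satisfiable.
\end{corollary}

\subsection{Sampling and Attribution}

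The \emph{frequency} of a fact is the fraction of repairs that contain it. One might hope to estimate frequencies even when the number of repairs is out of reach. Because our lower bound combines an exponential factor with bounded degree, it excludes even estimates with a small constant additive error.

\begin{restatable}{theorem}{ThmSampling}\label{thm:sampling}
There is a constant $\varepsilon>0$ such that the following holds for every FD set that is not a chain.
\begin{enumerate}
\item It is NP-hard to compute the frequency of a given fact within additive error $\varepsilon$.
\item Unless NP${}={}$RP, no randomized polynomial-time algorithm samples from a distribution within total variation distance $\varepsilon/2$ of the uniform distribution on repairs.
\end{enumerate}
\end{restatable}

To attribute inconsistency to individual facts, \citet{LK22} study the \emph{Shapley value} of a fact $\alpha\in D$ for the number-of-repairs measure. This is the expectation of $|\SRep(D_\alpha\cup\{\alpha\})|-|\SRep(D_\alpha)|$, where $D_\alpha$ is the set of facts that precede $\alpha$ in a uniformly random ordering of $D$. They compute it in polynomial time for chains, and show that in all other cases its approximation is at least as hard as approximately counting maximal matchings. Their open case is therefore settled too.

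\begin{restatable}{corollary}{CorShapley}\label{cor:shapley}
For every FD set that is not a chain, the Shapley value of a fact for the number-of-repairs measure is exponentially inapproximable.
\end{restatable}

\section{Counting Optimal Repairs}\label{sec:optimal}

Priorities remove attacks, and so make stability more demanding. By Theorem~\ref{thm:stable}, a fact that is preferred to all but two of the facts it conflicts with acts as a clause: every Pareto-optimal repair that omits it must contain one of those two. Such clauses make counting hard for $\Snest$, although $\Snest$ is a chain. For completion-optimal repairs, we obtain the same effect from priorities that constrain the greedy order.

\begin{restatable}{lemma}{LemNest}\label{lem:nest}
For each $X\in\{P,G,C\}$, the problem $\#\XRep(\Snest)$ is exponentially inapproximable, even for transitive priority relations.
\end{restatable}

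Together with Theorem~\ref{thm:main}, this accounts for all the intractable cases.

\begin{restatable}{theorem}{ThmOptimal}\label{thm:optimal}
Let $\Sigma$ be a set of FDs and $X\in\{P,G,C\}$.
\begin{enumerate}
\item If $\Sigma$ is simple, then $\#\XRep(\Sigma)$ is in FP. Otherwise it is exponentially inapproximable, even for transitive priority relations.
\item For score-structured priority relations, $\#\XRep(\Sigma)$ is in FP if $\Sigma$ is a chain, and is exponentially inapproximable otherwise.
\end{enumerate}
\end{restatable}

Thus, for counting repairs of any of the four kinds under FDs, approximation helps in no case where exact counting is hard.

\section{Related Work}

Dichotomies for exact counting of standard and optimal repairs under FDs were established by \citet{LK17}; see also \citet{KLP20}. We claim no novelty for the tractable cases of Theorem~\ref{thm:optimal}, and prove them only to keep the classification self-contained. The closest work on approximation is that of \citet{CLPS22}. Their negative result concerns one specific FD set and self-join-free queries. Theorem~\ref{thm:queries} covers every FD set that is not a chain and every satisfiable query.

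Counting maximal matchings exactly is \#P-complete for bipartite graphs of bounded degree \citep{Vad01}. \citet{JR18} bound the number of maximal matchings that are nearly perfect in quasirandom and dense graphs. \citet{GGL16} show that maximal independent sets are hard to count approximately even in bipartite graphs, but that result does not apply to line graphs. We know of no earlier hardness of approximation for counting maximal matchings, even in general graphs.

The plan of reducing from maximum cut, with a gadget that has two phases for each vertex, comes from work on the hard-core model \citep{Sly10,SS14}, which builds on \citet{DFJ02}. Those gadgets are random bipartite graphs whose phases arise from the independence constraint. What is new here is a gadget for matchings, with phases that arise from maximality, and a coupling of such gadgets through their imbalance. The proof of Theorem~\ref{thm:sampling} uses the self-reduction technique of \citet{JVV86}.

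\citet{BB20} use Theorem~\ref{thm:stable} to compare repair semantics with argumentation semantics. They work with ontologies and note that the correspondence also holds for databases. Their complexity results concern query entailment, uniqueness and enumeration, and do not address counting. Their reductions encode a truth value by a complete bipartite graph of conflicts, and our gadget takes over that role in a setting where such conflicts are unavailable.

\section{Conclusion and Future Work}

We have shown that maximal matchings cannot be approximately counted in polynomial time unless NP${}={}$RP, even in bipartite graphs of bounded degree. This was the missing case in the classification of approximate repair counting under FDs, which is now complete for standard repairs, with or without a query, and for the total number of optimal repairs of each kind.

Some questions remain. Our degree bound $\Delta$ is a very large constant, and we do not know the least degree at which hardness begins, or whether it persists in planar graphs. We have not classified the problem of counting the \emph{optimal} repairs that satisfy a query. Finally, it would be useful to know for which fixed queries the \emph{fraction} of satisfying repairs can be approximated when the FDs are not a chain.

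\appendix

\section{Proofs for Section~\ref{sec:stable}}

Bienvenu and Bourgaux state their theorem for knowledge bases. For convenience, here is their argument in the case of FDs.

\ThmStable*
\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $B$ be a repair that does not attack some $\beta\notin B$. Then $\beta$ is preferred to every fact of $B$ that conflicts with it, and replacing these facts by $\beta$ gives a Pareto improvement. So Pareto-optimal repairs are stable.

Conversely, a stable extension $B$ is maximal, hence a repair. A consistent set that contains some $\beta\notin B$ must omit an attacker $\alpha\in B$ of $\beta$, and $\beta\not\succ\alpha$. So $B$ has no Pareto improvement.
\end{proof}

\section{Proofs for Section~\ref{sec:complexity}}

\LemGap*
\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Take $c=2^{1/(2\kappa)}$. An estimate $y$ of $F(I_H)$ within a factor $c^n$ is within a factor $2^{|V|/2}$. If $\mc(H)\ge k$, then $y\ge2^{-5|V|/2}\Lambda\theta^k$. If $\mc(H)\le k-\gamma|V|$, then
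\[
y\ \le\ 2^{7|V|/2}\Lambda\,\theta^{k}\,\theta^{-\gamma|V|}\ \le\ 2^{-7|V|/2}\Lambda\theta^k .
\]
Comparing $y$ with $2^{-3|V|}\Lambda\theta^k$ thus solves the problem of Theorem~\ref{thm:maxcut}. Graphs with boundedly many vertices are handled by brute force.
\end{proof}

\LemGadget*
\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
In a maximal matching, the middle vertex $x'$ of each tail is covered, since otherwise both $x'$ and $x''$ are exposed. So exactly one of $xx'$ and $x'x''$ is used, and no tail edge joins two exposed vertices.

A maximal matching of $K^*_{N+d,N}$ therefore corresponds to a pair $(M_0,T)$. Here $M_0$ is a matching of $K_{N+d,N}$, and $T$ is a set of vertices not covered by $M_0$, namely those $x$ for which $xx'$ is used. The only condition is that $M_0$ and $T$ together cover at least one side of $K_{N+d,N}$ entirely.

Let $m$ be the number of right vertices not covered by $M_0$. Then $m+d\ge0$ left vertices are not covered. To specify $M_0$, choose the $m$ right vertices and map the other $N-m$ injectively to the left side. This can be done in $\binom Nm(N+d)!/(m+d)!$ ways. Next, $2^m$ sets $T$ contain all the uncovered left vertices, $2^{m+d}$ sets contain all the uncovered right vertices, and one set does both. Hence
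\[
\mm(K^*_{N+d,N})=(N+d)!\sum_{m=0}^N\binom Nm\frac{2^m+2^{m+d}-1}{(m+d)!}.
\]
In every nonzero term, $2^m+2^{m+d}\ge2$. So $2^m+2^{m+d}-1$ lies between $\frac12\,2^m(1+2^d)$ and $2^m(1+2^d)$, which gives the claim.
\end{proof}

\LemGeometric*
\begin{proof}[Proof of Lemma~\ref{lem:geometric}]
Write $h=h_N$ and $a_m=\binom Nm2^m$. We have $h(d)>0$ whenever $N+d\ge0$. So, for fixed $d$ and large $N$, the ratio $r_d=h(d-1)/h(d)$ is defined and positive. Since $h(d)/h(0)$ is a product of $|d|$ such ratios or their inverses, it suffices to show that $r_d/\sqrt{2N}\to1$ for each fixed $d$. We use the identity $1/(j-1)!=j/j!$, which holds for all integers $j$ under our convention.

\medskip\noindent\textbf{Claim 1.} $r_{d+1}\,(r_d-d+2)=2(N+d+1)$.

\noindent\emph{Proof of claim.} Let $g(d)=\sum_m m\,a_m/(m+d)!$. The identity above gives
\[
g(d)=h(d-1)-d\,h(d).
\]
Since $(m+1)a_{m+1}=2(N-m)a_m$, shifting the index of summation gives
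\[
g(d)=\sum_{m=0}^N\frac{2(N-m)\,a_m}{(m+d+1)!}=2N\,h(d+1)-2\,g(d+1).
\]
Substituting the first equation into the second, for both $g(d)$ and $g(d+1)$, we get
\[
h(d-1)=(d-2)\,h(d)+2(N+d+1)\,h(d+1).
\]
Dividing by $h(d)$ and rearranging proves the claim.

\medskip\noindent\textbf{Claim 2.} $r_{d+1}\le r_d+1$.

\noindent\emph{Proof of claim.} Let $\xi$ be a random variable that takes the value $m+d+1$ with probability $a_m/\bigl((m+d+1)!\,h(d+1)\bigr)$. Then
\[
\mathbb E[\xi]=\frac{h(d)}{h(d+1)}=r_{d+1},\qquad
\mathbb E[\xi(\xi-1)]=\frac{h(d-1)}{h(d+1)}=r_d\,r_{d+1}.
\]
As $\mathbb E[\xi^2]\ge\mathbb E[\xi]^2$, we have $r_d\,r_{d+1}\ge r_{d+1}^2-r_{d+1}$, and the claim follows.

\medskip
By Claim 1, $r_d-d+2$ is positive for large $N$. The two claims then give
\[
(r_d+|d|+2)^2\ \ge\ (r_d+1)(r_d-d+2)\ \ge\ 2(N+d+1).
\]
So $\liminf r_d/\sqrt{2N}\ge1$ for every fixed $d$. Inserting this bound into Claim 1 yields $\limsup r_{d+1}/\sqrt{2N}\le1$ for every fixed $d$, which completes the proof.
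\end{proof}

\LemSandwich*
\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
We group the maximal matchings by where their connectors are matched, apply the two preceding lemmas to each gadget, and evaluate the resulting sum.

\mypar{Routings}
A \emph{routing} is a map $f$ that sends each connector $z\in Z_e$ either to an end of $e$ or to the symbol $\bot$. Every matching of $G_H$ has a routing: $f(z)=v$ if $z$ is matched into $L_v$, and $f(z)=\bot$ if $z$ is exposed. Let
\[
d_v(f)=t\deg(v)-|f^{-1}(v)|,\qquad b(f)=|f^{-1}(\bot)|.
\]
Since $0\le|f^{-1}(v)|\le2t\deg(v)$, we have $|d_v(f)|\le3t\le N$. There are $2t|E|=\sum_vt\deg(v)$ connectors, so
\begin{equation}\label{eq:sum}
\sum_{v\in V}d_v(f)=b(f).
\end{equation}

Fix $f$ and write $d_v=d_v(f)$. The partners in $L_v$ of the connectors in $f^{-1}(v)$ can be chosen in $|L_v|!/(N+d_v)!$ ways. Deleting these partners and their tails from the gadget of $v$ leaves a copy of $K^*_{N+d_v,N}$. A matching with routing $f$ is maximal if and only if
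\begin{itemize}
\item[(i)] it contains $x'x''$ for each vertex $x$ that is matched to a connector;
\item[(ii)] it restricts to a maximal matching on each of the copies of $K^*_{N+d_v,N}$; and
\item[(iii)] no exposed connector has an exposed neighbour.
\end{itemize}
The number of matchings with routing $f$ that satisfy (i) and (ii) is
\[
W(f)=\prod_{v\in V}\frac{|L_v|!}{(N+d_v)!}\,\mm(K^*_{N+d_v,N}).
\]
Condition (iii) holds trivially when $b(f)=0$. Therefore
\begin{equation}\label{eq:W}
\sum_{f:\,b(f)=0}W(f)\ \le\ \mm(G_H)\ \le\ \sum_fW(f).
\end{equation}

\mypar{Estimating the gadgets}
Put $\Lambda_0=h_N(0)^{|V|}\prod_v|L_v|!$. Apply Lemma~\ref{lem:gadget} and \eqref{eq:N} to each factor of $W(f)$, and collect the powers of $\eta$ using \eqref{eq:sum}. This gives
\[
4^{-|V|}\ \le\ \frac{W(f)}{\Lambda_0\,\eta^{b(f)}\prod_v\bigl(1+2^{d_v(f)}\bigr)}\ \le\ 2^{|V|}.
\]
Define the polynomial $\Phi(y)=\sum_fy^{b(f)}\prod_v\bigl(1+2^{d_v(f)}\bigr)$. Its constant term $\Phi(0)$ is the sum over the routings with $b(f)=0$. So \eqref{eq:W} yields
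\begin{equation}\label{eq:Phi}
4^{-|V|}\,\Lambda_0\,\Phi(0)\ \le\ \mm(G_H)\ \le\ 2^{|V|}\,\Lambda_0\,\Phi(\eta).
\end{equation}

\mypar{Evaluating the sum}
Expanding the product over $V$, we have
\[
\prod_{v\in V}\bigl(1+2^{d_v(f)}\bigr)=\sum_{S\subseteq V}2^{\sum_{v\in S}d_v(f)},
\qquad\text{where}\quad
\sum_{v\in S}d_v(f)=t\sum_{e\in E}|e\cap S|-|f^{-1}(S)|.
\]
For fixed $S$, the sum over $f$ now factorizes over the connectors. Let $s_v=\frac12$ if $v\in S$, and $s_v=1$ otherwise. A connector of the edge $\{u,v\}$ contributes $s_u$, $s_v$ or $y$, according to whether it is sent to $u$, $v$ or $\bot$. Hence
\[
\Phi(y)=\sum_{S\subseteq V}\ \prod_{e=\{u,v\}\in E}2^{t|e\cap S|}\,(s_u+s_v+y)^{2t}.
\]
At $y=0$, the factor of an edge $e$ equals
\[
\begin{cases}
2^{2t}=4^t&\text{if }|e\cap S|=0,\\
2^t(3/2)^{2t}=4^t(9/8)^t&\text{if }|e\cap S|=1,\\
2^{2t}\cdot1=4^t&\text{if }|e\cap S|=2.
\end{cases}
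\]
Thus $\Phi(0)=4^{t|E|}\sum_S\theta^{\cut(S)}$.

Finally, $s_u+s_v\ge1$ implies $s_u+s_v+\eta\le(1+\eta)(s_u+s_v)$. We also have $2|E|\le3|V|$, and $\eta\le1/(6t)$ because $N\ge18t^2$. Hence
\[
\Phi(\eta)\ \le\ (1+\eta)^{2t|E|}\,\Phi(0)\ \le\ \exp(|V|/2)\,\Phi(0)\ \le\ 2^{|V|}\,\Phi(0).
\]
Since $\Lambda=4^{t|E|}\Lambda_0$, the lemma follows from \eqref{eq:Phi}.
\end{proof}

\ThmMain*
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $G_H$ is bipartite. Put the sets $L_v$ on one side and the sets $R_v$ and $Z_e$ on the other, and let the tails alternate. The vertices of $L_v$, $R_v$ and $Z_e$ have degree at most $N+6t+1$, $N+3t+1$ and $2N+6t$, respectively. So the maximum degree is at most $\Delta=2N+6t$, and $G_H$ has at most $\kappa|V|$ edges for a constant $\kappa$.

Both $G_H$ and the rational number $\Lambda$ are computable in polynomial time. The sum $\sum_S\theta^{\cut(S)}$ lies between $\theta^{\mc(H)}$ and $2^{|V|}\theta^{\mc(H)}$, and $\theta^\gamma\ge2^7$ by the choice of $t$. Lemma~\ref{lem:sandwich} therefore provides the hypothesis of Lemma~\ref{lem:gap}.

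For the last statement, take one fact for each edge. The repairs under $\Stwo$ are then the maximal matchings.
\end{proof}

\LemEmbed*
\begin{proof}[Proof of Lemma~\ref{lem:embed}]
We first show that every relation $R$ satisfies one of the following.
\begin{itemize}
\item[(a)] There are non-closed sets $X$ and $Y$ of attributes such that $X\cap Y$ is closed.
\item[(b)] The FDs on $R$ are equivalent to $\{X_i\to X_i^+\mid1\le i\le m\}$, where $m\geq0$, the sets $X_i$ are not closed, and $X_1\subsetneq X_1^+\subsetneq X_2\subsetneq X_2^+\subsetneq\cdots$.
\end{itemize}
Suppose that (a) fails, so that intersections of non-closed sets are non-closed. Put $C_0=\emptyset$. As long as some non-closed set contains $C_{i-1}$, let $X_i$ be the intersection of all such sets, and let $C_i=X_i^+$. Then $X_i$ is not closed and $C_{i-1}\subseteq X_i\subsetneq C_i$, so the process stops, say after $m$ steps. For $i\ge2$, the inclusion $C_{i-1}\subseteq X_i$ is strict because $C_{i-1}$ is closed.

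A closed set that contains $X_i$ contains $C_i$. Conversely, let $Z$ be non-closed, and let $j$ be largest with $C_j\subseteq Z$. Then $j<m$, $X_{j+1}\subseteq Z$ and $C_{j+1}\not\subseteq Z$. So the FDs $X_i\to C_i$ define the same closed sets as $\Sigma$, hence the same conflicts. This proves (b).

\mypar{Case (a)}
Note that $X\setminus Y$ and $Y\setminus X$ are nonempty, and that $\emptyset^+\subseteq X\cap Y$. Map the fact with values $(a,b)$ to the $R$-fact that has
\begin{itemize}
\item a fixed constant at each attribute of $X\cap Y$;
\item the value $a$ on $X\setminus Y$ and the value $b$ on $Y\setminus X$;
\item the value $\langle a,b\rangle$ at all other attributes.
\end{itemize}
This map is injective. The images of two distinct facts agree exactly on $X$ if the facts share $a$, exactly on $Y$ if they share $b$, and exactly on $X\cap Y$ otherwise. So the map is an embedding of $\Stwo$.

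Now let $D_0$ be consistent. Its $R$-facts, if there are any, all agree on $\emptyset^+$. Use their common values as the fixed constants on $\emptyset^+$, and rename all the other values of the images so that they do not occur in $D_0$. An image and an $R$-fact of $D_0$ then agree exactly on $\emptyset^+$. This set is closed and is not the set of all attributes, so the two facts are distinct and do not conflict.

\mypar{Case (b) with $m\ge2$}
Map the fact with values $(a,b,c)$ to the $R$-fact that has a fixed constant on $X_1$, the value $a$ on $X_1^+\setminus X_1$, the value $\langle a,b\rangle$ on $X_2\setminus X_1^+$, and the value $\langle a,b,c\rangle$ elsewhere. The last group of attributes is nonempty because $X_2$ is not closed, so the map is injective. The images of two distinct facts agree exactly on $X_1$, $X_1^+$ or $X_2$, according to whether the facts first differ in $a$, $b$ or $c$. They conflict in the first and third cases only, just as under $\Snest$.

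\medskip
If $\Sigma$ is not a chain, then some relation satisfies (a). If $\Sigma$ is not simple, then some relation satisfies (a), or satisfies (b) with $m\ge2$. Both parts of the lemma follow.
\end{proof}

\ThmQueries*
\begin{proof}[Proof of Theorem~\ref{thm:queries}]
Let $G$ be a bipartite graph of maximum degree at most $\Delta$ with $n\ge1$ edges, and let $D$ be the image of its edges under the embedding of Lemma~\ref{lem:embed}(1). Then $|D|=n$ and $|\SRep(D)|=\mm(G)$, and each fact of $D$ conflicts with at most $2\Delta-2$ others. So the claim about $\#\SRep(\Sigma)$ follows from Theorem~\ref{thm:main}.

If $q$ is $\Sigma$-satisfiable, fix a consistent database $D_0$ that satisfies $q$, and choose the embedding for this $D_0$. The repairs of $D_0\cup D$ are the sets $D_0\cup B$ with $B\in\SRep(D)$, and all of them satisfy $q$. So their number is $\mm(G)$. As $|D_0\cup D|\le(1+|D_0|)\,n$, the claim holds with $c^{1/(1+|D_0|)}$ in place of the constant $c$ of Theorem~\ref{thm:main}.
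\end{proof}

\ThmSampling*
\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
Let $c$ be the constant of Theorem~\ref{thm:main}, and let $p_0=1/(2\Delta-1)$. Choose a rational $\varepsilon$ with $0<\varepsilon\le p_0(1-1/c)/2$. Let $D$ be a nonempty database in which each fact conflicts with at most $2\Delta-2$ others, and suppose that we can estimate frequencies within additive error $\varepsilon$.

Take any $\alpha\in D$. By stability, every repair contains $\alpha$ or one of its attackers, so one of these facts has frequency at least $p_0$. Estimate the frequencies of all facts of $D$, and let $\beta$ be a fact with the largest estimate $\hat p$. Then $\hat p\ge p_0-\varepsilon\ge p_0/2$. The true frequency $p$ of $\beta$ satisfies
\[
|p/\hat p-1|\ \le\ 2\varepsilon/p_0\ \le\ 1-1/c,
\]
and hence $1/c\le p/\hat p\le 2-1/c\le c$.

Let $D'$ be obtained from $D$ by removing $\beta$ and all facts that conflict with it. The repairs of $D$ that contain $\beta$ are the sets $B\cup\{\beta\}$ with $B\in\SRep(D')$. So $|\SRep(D)|=|\SRep(D')|/p$. We repeat the procedure on $D'$, and reach the empty database, which has one repair, after at most $|D|$ rounds. The product of the numbers $1/\hat p$ approximates $|\SRep(D)|$ within a factor $c^{|D|}$. On the databases $D$ from the proof of Theorem~\ref{thm:queries}, this is NP-hard, which proves part~1.

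For part~2, suppose that such a sampler exists. In each round, estimate the frequencies from $O(\varepsilon^{-2}\log(|D|+1))$ independent samples. By Hoeffding's inequality and a union bound, with probability at least $3/4$ all of the at most $|D|^2$ estimates have error at most $\varepsilon$. Then NP${}\subseteq{}$BPP, and so NP${}={}$RP.
\end{proof}

\CorShapley*
\begin{proof}[Proof of Corollary~\ref{cor:shapley}]
Every repair $B$ of a database $D'$ extends to a repair of $D'\cup\{\alpha\}$ whose intersection with $D'$ is $B$. So adding a fact never decreases the number of repairs, and the Shapley values are nonnegative. By telescoping, their sum over $D$ is $|\SRep(D)|-1$. Estimates of all of them within a factor $c^{|D|}$ therefore give an estimate of $|\SRep(D)|$ within the same factor, and Theorem~\ref{thm:queries} applies.
\end{proof}

\section{Proofs for Section~\ref{sec:optimal}}

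\LemNest*
\begin{proof}[Proof of Lemma~\ref{lem:nest}]
We first pass from cuts to independent sets by a standard blow-up, and then encode independent sets as optimal repairs.

\mypar{From cuts to independent sets}
Fix an integer $s\ge7/\gamma$, and put $\theta=2^s$. Let $J$ be the graph whose vertices are the triples $(e,v,i)$ with $e\in E$, $v\in e$ and $1\le i\le s$. Join $(e,v,i)$ and $(e',v',i')$ if $v'$ is the end of $e$ other than $v$, or $v$ is the end of $e'$ other than $v'$. Then $J$ has at most $3s|V|$ vertices, maximum degree at most $6s$, and no isolated vertices.

For $S\subseteq V$, the set $I_S=\{(e,v,i)\mid e\cap S=\{v\}\}$ is independent and has $s\cdot\cut(S)$ elements. Every independent set $I$ is contained in $I_S$, where $S$ is the set of second components of the members of $I$. Hence
\begin{equation}\label{eq:ind}
\theta^{\mc(H)}\ \le\ \ind(J)\ \le\ 2^{|V|}\,\theta^{\mc(H)}.
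\end{equation}

\mypar{The database}
For each vertex $x$ of $J$, let $D$ contain the facts $\fin_x=R(0,x,1)$ and $\fout_x=R(0,x,0)$. For each ordered pair $(x,y)$ of adjacent vertices, let it contain the fact $g_{xy}=R(\langle x,y\rangle,0,0)$, where $\langle x,y\rangle\neq0$. Then $|D|\le\kappa|V|$ for a constant $\kappa$.

Each $g_{xy}$ conflicts with all other facts, and the only other conflicts are the pairs $\{\fin_x,\fout_x\}$. The repairs are thus the singletons $\{g_{xy}\}$ and, for each set $I$ of vertices of $J$, the set
\[
B_I=\{\fin_x\mid x\in I\}\cup\{\fout_x\mid x\notin I\}.
\]

\mypar{Pareto- and globally-optimal repairs}
Let each $g_{xy}$ be preferred to all the facts $\fin_z$ and $\fout_z$ other than $\fout_x$ and $\fout_y$. This relation has no paths of length two, so it is acyclic and transitive. No fact is preferred to $g_{xy}$, so each $\{g_{xy}\}$ is both Pareto- and globally-optimal.

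The repair $B_I$ attacks all the facts $\fin_z$ and $\fout_z$ that it omits. It attacks $g_{xy}$ exactly when it contains $\fout_x$ or $\fout_y$. By Theorem~\ref{thm:stable}, $B_I$ is Pareto-optimal if and only if $I$ is independent.

A global improvement of $B_I$ must omit a fact of $B_I$, by maximality, and so must contain some $g_{xy}$. It then equals $\{g_{xy}\}$ and is also a Pareto improvement. So $\GRep(D,\succ)=\PRep(D,\succ)$, and this set has between $\ind(J)$ and $\ind(J)+\kappa|V|$ elements. By \eqref{eq:ind}, Lemma~\ref{lem:gap} applies with $\Lambda=1$.

\mypar{Completion-optimal repairs}
Now let the priorities be $\fout_x\succ g_{xy}\succ\fin_y$ for all ordered pairs $(x,y)$ of adjacent vertices. This relation is acyclic. It is transitive because $\fout_x$ and $\fin_y$ do not conflict when $x\ne y$.

Since $J$ has no isolated vertices, every list that respects $\succ$ begins with some $\fout_x$. The greedy procedure therefore returns $B_I$, where $I$ is the set of those $x$ for which $\fin_x$ precedes $\fout_x$. If $I$ contained adjacent vertices $x$ and $y$, then each fact in the sequence
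\[
\fin_x,\ \fout_x,\ g_{xy},\ \fin_y,\ \fout_y,\ g_{yx},\ \fin_x
\]
would precede the next, which is impossible. So $I$ is independent.

Conversely, let $I$ be independent, and list the facts in the following six groups:
\begin{enumerate}
\item the facts $\fout_x$ with $x\notin I$;
\item the facts $g_{xy}$ with $x\notin I$;
\item the facts $\fin_y$ with $y\in I$;
\item the facts $\fout_x$ with $x\in I$;
\item the facts $g_{xy}$ with $x\in I$;
\item the facts $\fin_y$ with $y\notin I$.
\end{enumerate}
This list respects $\succ$, because $x\in I$ implies $y\notin I$ for adjacent $x$ and $y$. The greedy procedure returns $B_I$ on it. Hence $|\CRep(D,\succ)|=\ind(J)$, and Lemma~\ref{lem:gap} applies again.
\end{proof}

\ThmOptimal*
\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
\mypar{Lower bounds}
The empty priority relation is transitive and score-structured, and it makes every repair optimal. So Theorem~\ref{thm:main} gives hardness, in both settings, whenever $\Stwo$ embeds into $\Sigma$. By Lemma~\ref{lem:embed}, this covers all $\Sigma$ that are not chains. If $\Sigma$ is not simple and $\Stwo$ does not embed into it, then $\Snest$ does, and we transfer the instances of Lemma~\ref{lem:nest} together with their priorities.

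\mypar{Products}
Suppose that $D$ is partitioned into \emph{blocks} with no conflicts between different blocks. There are then no priorities between different blocks either. A set is an optimal repair of $D$ if and only if its restriction to each block is an optimal repair of that block:
\begin{itemize}
\item Stability can be checked block by block.
\item A global improvement restricts to a global improvement on any block that it changes, and an improvement of one block extends to $D$ by leaving the others unchanged.
\item The greedy procedure acts independently on the blocks, and lists for the blocks can be concatenated.
\end{itemize}
So the counts for the blocks multiply. In particular, we may treat each relation separately.

\mypar{Simple FD sets}
For a single FD, group the facts into blocks by their values on the left-hand side. Divide each block into \emph{parts} by the values on the right-hand side. Two facts of a block conflict exactly when they lie in different parts, so the repairs of a block are its parts.

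Each part can be tested for optimality in polynomial time. For Pareto-optimality, we check stability. A global improvement of a part lies within another part, and remains an improvement when enlarged to the whole of that part, so it suffices to compare the parts in pairs. Finally, the first fact in the list determines the outcome of the greedy procedure on a block. So a part is completion-optimal exactly when it contains a fact to which no fact is preferred.

\mypar{Chains with scores}
The three kinds of optimal repair coincide, so we count stable extensions. Here a fact attacks a conflicting fact exactly when its score is at least as large. Let the FDs be $X_1\to Y_1,\dots,X_m\to Y_m$ with $X_1\subseteq\dots\subseteq X_m$. If $m=0$, the count is $1$. Otherwise, group the facts into blocks by their values on $X_1$. There are no conflicts between blocks, so their counts multiply. Divide a block into parts by the values on $Y_1$. Facts in different parts conflict, and within a part only the other $m-1$ FDs matter.

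Call a fact of the block \emph{top} if it has the largest score in the block. A stable extension of the block lies within one part and is a stable extension of that part. It contains or attacks a top fact, so it contains a top fact. Conversely, if a part contains a top fact, then for the same reason each of its stable extensions contains one, and this fact attacks everything in the other parts.

The count for the block is thus the sum of the counts for the parts that contain a top fact. We compute these recursively. The recursion has depth $m$, and the sets at each level are disjoint, so it takes polynomial time.
\end{proof}

\end{document}
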